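\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\title{\sffamily\bfseries On the number of solutions of $x+y=1$ in groups of finite rank in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Let $K$ be a field, let $a,b\in K^\ast$, and let $G\subseteq K^\ast\times K^\ast$ be a group of finite rank $r=\dim_{\mathbb{Q}}G\otimes_\Z\mathbb{Q}$. We study the equation
\begin{equation}\label{eAB}
ax+by=1\quad\text{in }(x,y)\in G.
\end{equation}
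For $K=\mathbb{C}$ and $a=b=1$, Beukers and Schlickewei \cite{BS} bounded the number of solutions by $2^{8r+8}$. For function fields of characteristic $0$, Evertse and Zannier \cite{EZ}, extending work of Zannier \cite{Z}, bounded the number of solutions with $ax/by$ non-constant by $3^r$.

From now on $K$ has characteristic $p>0$. Voloch \cite{V} gave the bound $p^r(p^r+p-2)/(p-1)$, under a hypothesis that rules out infinite Frobenius orbits, and conjectured that the dependence on $p$ can be removed. Koymans and Pagano \cite{KP} proved this with the bound $31\cdot19^{r+1}$, which to our knowledge is still the best one that is uniform in $p$. Our main theorem brings the base of the exponential below $2$.

\begin{theorem}\label{tAB}
Suppose that $(a,b)^n\notin G$ for all $n\geq1$ prime to $p$. Then (\ref{eAB}) has at most
\[
\min\{2\cdot3^r,\ C\cdot1.99^r\}
\]
solutions, where $C$ is an absolute constant.
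\end{theorem}

Most of the work goes into the case $a=b=1$, where solutions are counted up to Frobenius.

\begin{theorem}\label{tXY}
Let $G\subseteq K^\ast\times K^\ast$ be finitely generated of rank $r$. Then the equation
\begin{equation}\label{eXY}
x+y=1
\end{equation}
has at most $\min\{3^r,\ C\cdot1.99^r\}$ solutions in $G\setminus G^p$, where $C$ is an absolute constant.
\end{theorem}

The bound in \cite{KP} for this count is $\min\{p^r,31\cdot19^r\}$. So for large $r$ we improve on it in every characteristic, including $p=2$. It is natural to hope for a subexponential bound. We show that there is none, even for a fixed $p$.

\begin{theorem}\label{tLower}
For every prime $p$ there is $c_p>1$ with the following property. For all sufficiently large $r$, each of Theorems \ref{tAB} and \ref{tXY} has an instance in which $K$ is a global function field of characteristic $p$, the group has rank at most $r$, and the number of solutions counted is at least $c_p^r$.
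\end{theorem}

Thus the maximal number of solutions is $\exp(\Theta(r))$, both for fixed $p$ and when $p$ may vary. We do not determine the optimal base. Our $c_p$ is very close to $1$, and it tends to $1$ as $p\to\infty$.

The paper is organized as follows. Section \ref{sHeights} fixes notation for heights and records a gap principle. Section \ref{sXY} proves Theorem \ref{tXY}. The bound $3^r$ comes from applying B\'ezout's theorem to cubic equations in the exponents, an idea of \cite{Z,EZ}; what we add is that the solutions are non-singular zeros in every characteristic. This argument only uses $G$ modulo $p$-th powers, and we show that in that generality $3^r$ is attained. To go further we solve a packing problem in $G\otimes\R$. Here we borrow from Blichfeldt's method of overlapping balls \cite{Bl}, from Ball's use \cite{Ba} of the Lewis position \cite{Le}, and from the heat flow proof of the Brascamp--Lieb inequality \cite{CLL,BCCT}. The value $1.99$ rests on the numerical evaluation of three explicit integrals. Theorem \ref{tAB} is deduced in Section \ref{sAB}. In Section \ref{sLower} we prove Theorem \ref{tLower} by carrying out the pigeonhole argument of Konyagin and Soundararajan \cite{KS} in a tower of curves with many points. Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} recently used towers of number fields to obtain exponential lower bounds for linear equations in sufficiently many variables.

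\section{Valuations and heights}\label{sHeights}
In this section $K$ is finitely generated and transcendental over $\F_p$, and $\F_q$ is the algebraic closure of $\F_p$ in $K$. The prime divisors of a normal projective model of $K$ give a set $M_K$ of discrete valuations $v$, each with a degree $\deg v\in\Z_{>0}$; see \cite[Chapters 2 and 3]{La}. For $x\in K^\ast$ almost all $v(x)$ vanish, we have $\sum_v v(x)\deg v=0$, and all $v(x)$ vanish if and only if $x\in\F_q^\ast$.

For $u=(x,y)\in K^\ast\times K^\ast$ put
\[
\ell_{v,1}(u):=v(x)\deg v,\qquad \ell_{v,2}(u):=v(y)\deg v,\qquad \ell_{v,3}(u):=0,
\]
and
\[
\alpha_{v,i}(u):=\ell_{v,i}(u)-\min_j\ell_{v,j}(u)\geq0,\qquad H(u):=-\sum_v\min_j\ell_{v,j}(u).
\]
The sum formula gives $\sum_{v,i}\alpha_{v,i}(u)=3H(u)$. The height $H(u)$ is positive unless $u$ is torsion. The next lemma is a form of the gap principle of \cite{BS,KP}.

\begin{lemma}\label{lGap}
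Let $u\neq\tilde u$ be solutions of (\ref{eXY}) in $K^\ast\times K^\ast$. \\
1) For each $v$, at most one of the three numbers $\alpha_{v,i}(u)$ is non-zero. \\
2) We have $\sum_{v,i}\min\{\alpha_{v,i}(u),\alpha_{v,i}(\tilde u)\}\leq H(u)+H(\tilde u)$.
\end{lemma}

\begin{proof}
Part 1) holds because the minimum of $v(x),v(y),v(1)$ is attained twice. For part 2), consider the matrix with rows $(x,y,1)$ and $(\tilde x,\tilde y,1)$. Its three $2\times2$ minors all equal $\pm(x-\tilde x)\neq0$. Fix $v$, scale each row to have minimal valuation $0$, and use a minor containing column $i$. This gives
\[
v(x-\tilde x)\deg v-\min_j\ell_{v,j}(u)-\min_j\ell_{v,j}(\tilde u)\geq\min\{\alpha_{v,i}(u),\alpha_{v,i}(\tilde u)\}
\]
for every $i$. By part 1) we may replace the right hand side by its sum over $i$. Now sum over $v$.
\end{proof}

For a finitely generated $G\subseteq K^\ast\times K^\ast$ let $\overline G$ be the group of all $u\in K^\ast\times K^\ast$ with a positive power in $G$. Only finitely many $\ell_{v,i}$ are non-zero on $\overline G$, and their common kernel is finite. So $\overline G$ is finitely generated, it has the same rank as $G$, and its torsion has order prime to $p$.

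Over any field of characteristic $p$, we call a solution $(x,y)$ of (\ref{eXY}) \emph{separable} if $x\notin K^p$. Every non-torsion element of $\overline G$ is uniquely of the form $s^{p^t}$ with $t\geq0$ and $s\in\overline G\setminus\overline G^p$. If the element solves (\ref{eXY}), then $s$ is a separable solution.

\section{Proof of Theorem \ref{tXY}}\label{sXY}
We begin with the bound $3^r$. For the moment $K$ is any field of characteristic $p$.

\begin{lemma}\label{lDer}
Given finitely many elements of $K\setminus K^p$, there is a derivation $D\colon f\mapsto f'$ of $K$ that kills none of them and has the following property: if $f\in K^\ast$, $g\in K$ and $f'/f=g'$, then $f'=0$.
\end{lemma}

\begin{proof}
We may assume $K\neq K^p$, so that $K^p$ is infinite. The partial derivatives with respect to a $p$-basis of $K$ commute, have $p$-th power zero and have common kernel $K^p$. Hence a suitable finite $K^p$-linear combination $D$ of them kills none of the given elements, and $D^p=0$.

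Let $w=f'/f=g'$. The operator $D+w=f^{-1}\circ D\circ f$ has $p$-th power zero. Jacobson's formula $(D+w)^p=D^p+w^p+D^{p-1}(w)$ gives $w^p=-D^p(g)=0$.
\end{proof}

\begin{proposition}\label{pThree}
Let $G\subseteq K^\ast\times K^\ast$ be any group whose image in $(K^\ast/K^{\ast p})^2$ has order at most $p^r$. Then every coset of $G$ contains at most $3^r$ separable solutions of (\ref{eXY}).
\end{proposition}

\begin{proof}
Take a finite set of separable solutions in the coset, and apply Lemma \ref{lDer} to their first coordinates. For each of them put $\xi=x'/x$ and $\eta=y'/y$. Then $\xi$, $\eta$ and $\xi-\eta=x'/(xy)$ are non-zero, and
\begin{equation}\label{eRecover}
x=\frac{\eta}{\eta-\xi},\qquad y=\frac{\xi}{\xi-\eta},\qquad \frac xy=-\frac\eta\xi.
\end{equation}
So $(\xi,\eta)$ determines the solution. Taking the logarithmic derivative of the last identity gives
\[
F(\xi,\eta):=\xi\eta'-\xi'\eta-\xi\eta(\xi-\eta)=\xi\eta\left(\frac{\eta'}{\eta}-\frac{\xi'}{\xi}-\xi+\eta\right)=0.
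\]
The logarithmic derivatives of the elements of $G$ form an $\F_p$-subspace $W\subseteq K^2$, say with basis $w_1,\dots,w_n$, where $n\leq r$. All our pairs $(\xi,\eta)$ lie in one translate $w_0+W$. Treating the variables $T_j$ as constants for $D$, we obtain a polynomial $F(w_0+\sum T_jw_j)\in K[T_1,\dots,T_n]$ of degree at most $3$. Expanding its coefficients in an $\F_p$-basis of $K$ gives a system of polynomials over $\F_p$ of degree at most $3$. Our solutions give distinct zeros of this system in $\F_p^n$.

We claim that the Jacobian matrix has rank $n$ at each of these zeros. Its entries lie in $\F_p$, so it suffices to show that its kernel in $\F_p^n\cong W$ is zero. An element $(\sigma,\tau)\in W$ of the kernel satisfies
\[
\left(\frac\tau\eta-\frac\sigma\xi\right)'=\sigma-\tau.
\]
Since $\sigma-\tau$ is a logarithmic derivative, Lemma \ref{lDer} gives $\sigma=\tau$. As $1/\eta-1/\xi=-1/x'$, we find that $c:=\sigma/x'$ has derivative zero. Then $\sigma=(cx)'$, and Lemma \ref{lDer} gives $\sigma=0$. This proves the claim.

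Our zeros are therefore isolated over $\overline{\F}_p$. By B\'ezout's inequality, a system of polynomials of degree at most $3$ in $n$ variables has at most $3^n$ isolated zeros.
\end{proof}

\begin{example}
Proposition \ref{pThree} is sharp for every $r$. Let $K$ be the separable closure of $\F_3(t)$, with the derivation $d/dt$, whose kernel is $K^3$. The $\F_3$-vector space $\mathcal H=\{h\in K:h'=(t^3-t)h^3\}$ is infinite, since for every $c\in K$ it contains the roots of the separable polynomial $(t^4+t^2)X^3-X+c^3$. For $0\neq h\in\mathcal H$ put $x=t+1/((1+t)h)$ and $y=1-x$. Then
\[
x'=1-\frac1{(1+t)^2h}+t(1-t)h=hxy.
\]
So all but three $h\in\mathcal H$ give a separable solution, and
\[
\left(\frac{x'}x,\frac{y'}y\right)=h\cdot(1-t,-t)-\frac1{1+t}\cdot(1,1).
\]
Let $h$ run through an $r$-dimensional affine subspace of $\mathcal H$ that avoids the three exceptions. We get $3^r$ separable solutions, and their quotients generate a group whose image modulo cubes has order $3^r$.
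\end{example}

Now let $G$ be as in Theorem \ref{tXY}. If $r=0$ then $G=G^p$, so let $r\geq1$. We may assume that $K$ is finitely generated. A solution in $G\setminus G^p$ is not torsion, so it equals $s^{p^t}$ for a separable solution $s\in\overline G$. Different solutions give different $s$: if $s^{p^t}\in G$, then all higher Frobenius powers of $s$ lie in $G^p$. It therefore suffices to bound the size of
\[
\mathcal S:=\{\text{separable solutions of (\ref{eXY}) in }\overline G\}.
\]
Proposition \ref{pThree} gives $|\mathcal S|\leq3^r$. In the rest of this section we prove
\begin{equation}\label{eGoal}
|\mathcal S|\ll r^8e^{0.688r}.
\end{equation}
All implied constants are absolute. Since $e^{0.688}<1.99$, this will prove the theorem.

Put $V:=\overline G\otimes\R$, and let $S$ be the finite set of $v$ for which some $\ell_{v,i}$ is non-zero on $\overline G$. Sums over $v$ now run over $S$. The $\ell_{v,i}$ extend to linear forms on $V$, and they span $V^\ast$. By Lemma \ref{lGap} the map $\mathcal S\to V$ is injective, so we regard $\mathcal S$ as a subset of $V$. Our first step is to choose a suitable inner product. We use it to identify $V$ with $V^\ast$.

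\begin{lemma}\label{lPosition}
There are a Euclidean norm $|\cdot|$ on $V$, numbers $\kappa_{v,i}\geq0$ and linear forms $e_{v,i}$ on $V$ with the following properties. \\
1) $e_{v,1}+e_{v,2}+e_{v,3}=0$, and $|e_{v,i}|\leq1$ with equality if $\kappa_{v,i}>0$. \\
2) $\ell_{v,i}-\kappa_{v,i}e_{v,i}$ does not depend on $i$. \\
3) $\sum_{v,i}\kappa_{v,i}e_{v,i}(z)^2=|z|^2$ for all $z\in V$, and $\sum_{v,i}\kappa_{v,i}=r$.
\end{lemma}

\begin{proof}
Identify $V^\ast$ with $\R^r$ and minimize
\[
\sum_{v,i}|A\ell_{v,i}-m_v|-\log|\det A|
\]
over $A\in\mathrm{GL}_r(\R)$ and $m_v\in\R^r$. The sum is a norm in $(A,(m_v)_v)$, because $\ell_{v,3}=0$ and the $\ell_{v,i}$ span. Hence the minimum is attained. After a change of coordinates it is attained with $A=I$. Put $\kappa_{v,i}=|\ell_{v,i}-m_v|$.

The convex function $m\mapsto\sum_i|\ell_{v,i}-m|$ has $0$ as a subgradient at $m_v$. This gives vectors $e_{v,i}$ as in 1) with $\ell_{v,i}-m_v=\kappa_{v,i}e_{v,i}$, so 2) holds as well. Next, $\sum\kappa_{v,i}|Be_{v,i}|-\log|\det B|$ is minimal at $B=I$. Differentiating gives $\sum\kappa_{v,i}\,e_{v,i}\otimes e_{v,i}=I$. This identity and its trace give 3).
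\end{proof}

For $\{i,j,k\}=\{1,2,3\}$ define
\[
\omega_{v,i}:=\kappa_{v,i}+\frac{\kappa_{v,j}\kappa_{v,k}}{\kappa_{v,j}+\kappa_{v,k}},
\]
where $0/0$ is read as $0$.

\begin{lemma}\label{lInner}
Let $u\neq\tilde u$ be in $\mathcal S$ and let $z\in V$. \\
1) $\langle u,z\rangle=\sum_{v,i}\alpha_{v,i}(u)e_{v,i}(z)$. \\
2) If $\alpha_{v,i}(u)\neq0$, then $\alpha_{v,i}(u)=\omega_{v,i}e_{v,i}(u)$. \\
3) $|u|\leq3H(u)$ and $r|u-\tilde u|\geq H(u)+H(\tilde u)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lPosition} we have $\kappa_{v,i}e_{v,i}(u)=\alpha_{v,i}(u)+s_v$ with $s_v$ independent of $i$. Insert this in $\langle u,z\rangle=\sum\kappa_{v,i}e_{v,i}(u)e_{v,i}(z)$ and use $\sum_ie_{v,i}=0$ to get 1).

In 2) we have $\kappa_{v,j}e_{v,j}(u)=\kappa_{v,k}e_{v,k}(u)=s_v$ by Lemma \ref{lGap}. Together with $\sum_ie_{v,i}=0$ this gives $s_v=-(\omega_{v,i}-\kappa_{v,i})e_{v,i}(u)$, as required.

Taking $z=u$ in 1) gives $|u|\leq3H(u)$. Finally, by Lemma \ref{lGap} the sum $\sum_i|\alpha_{v,i}(u)-\alpha_{v,i}(\tilde u)|$ is the difference between the largest and the smallest of the three numbers $\alpha_{v,i}(u)-\alpha_{v,i}(\tilde u)$. Up to a common shift these numbers are the $\kappa_{v,i}e_{v,i}(u-\tilde u)$, so the sum is at most $|u-\tilde u|\sum_i\kappa_{v,i}$. Hence
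\[
r|u-\tilde u|\geq3H(u)+3H(\tilde u)-2\sum_{v,i}\min\{\alpha_{v,i}(u),\alpha_{v,i}(\tilde u)\}\geq H(u)+H(\tilde u).\qedhere
\]
\end{proof}

The next lemma provides the uniformity in $p$. It takes the place of the hypergeometric polynomials in \cite{KP}.

\begin{lemma}\label{lScales}
The heights of the elements of $\mathcal S$ lie in $O(r^4)$ intervals of the form $[H_0,2H_0)$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ consist of the non-zero forms $\ell_{v,i}-\ell_{v,j}$, rescaled to have norm $1$. Apply Lemma \ref{lDer} to the first coordinates of the finite set $\mathcal S$. Each of $\xi$, $\eta$ and $\xi-\eta$ ranges over non-zero elements of an $\F_p$-space of dimension at most $r$. Elements with distinct valuations are linearly independent over $\F_p$, so each of $v(\xi)$, $v(\eta)$ and $v(\xi-\eta)$ takes at most $r$ values. By (\ref{eRecover}), every $\ell\in\mathcal L$ takes at most $r^2$ values on $\mathcal S$.

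Choose a basis $\mathcal B\subseteq\mathcal L$ of $V^\ast$ whose determinant has maximal absolute value. By Cramer's rule, every $\ell\in\mathcal L$ has coordinates in $[-1,1]$ in this basis. Put $\mu(u)=\max_{\ell\in\mathcal B}|\ell(u)|$. Since $|\ell_{v,i}-\ell_{v,j}|\leq\kappa_{v,i}+\kappa_{v,j}$, we have for $u\in\mathcal S$
\[
\mu(u)\leq|u|\leq3H(u)=\frac12\sum_v\sum_{i<j}|\ell_{v,i}(u)-\ell_{v,j}(u)|\leq r\max_{\ell\in\mathcal L}|\ell(u)|\leq r^2\mu(u).
\]
As $\mu$ takes at most $r^3$ values on $\mathcal S$, the lemma follows.
\end{proof}

We now show that the points of $V$ that are close to many solutions occupy little volume. Write $s_+=\max\{s,0\}$ and define
\begin{align*}
\varphi(s)&:=\int_0^1(s+2-6t)_+^2\,dt=\frac{(s+2)_+^3-(s-4)_+^3}{18},\\
\psi(s)&:=\int_0^1\big((s+2-6t)_+^2-1\big)_+\,dt=\frac{(s+1)_+^2(s+4)-(s-5)_+^2(s-2)}{18}.
\end{align*}
Both functions are convex and non-decreasing. At each $v$ renumber the indices so that $\kappa_{v,1}\leq\kappa_{v,2}\leq\kappa_{v,3}$. Then also $\omega_{v,1}\leq\omega_{v,2}\leq\omega_{v,3}$. Put $\nu_v:=\omega_{v,1}$ if $\kappa_{v,1}>0$, and $\nu_v:=0$ otherwise. For $z\in V$ define
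\[
\Psi(z):=\sum_v\Big(\nu_v+\sum_i\big((\omega_{v,i}-\nu_v)\varphi(e_{v,i}(z))+\nu_v\psi(e_{v,i}(z))\big)\Big).
\]

\begin{lemma}\label{lCluster}
Let $u_1,\dots,u_m\in\mathcal S$ be distinct, with average height $\bar H$. For all $\lambda>0$ and $z\in V$ we have
\[
|z|^2-\Psi(z)\leq\frac1m\sum_k|z-\lambda u_k|^2+\frac{6\lambda\bar H}m.
\]
\end{lemma}

\begin{proof}
Let $f_{v,i}$ be the non-increasing step function on $(0,1)$ that takes the $m$ values $\lambda\alpha_{v,i}(u_k)$ on intervals of length $1/m$. It is positive on an initial interval, say of length $t_{v,i}$, and $t_{v,1}+t_{v,2}+t_{v,3}\leq1$ by Lemma \ref{lGap}. We have $\sum_{v,i}\int f_{v,i}=3\lambda\bar H$. Lemma \ref{lGap} also gives
\[
\sum_{v,i}\int_0^12tf_{v,i}(t)\,dt=\frac\lambda{m^2}\sum_{k,l}\sum_{v,i}\min\{\alpha_{v,i}(u_k),\alpha_{v,i}(u_l)\}\leq\Big(2+\frac1m\Big)\lambda\bar H.
\]
Therefore
\[
-\frac{6\lambda\bar H}m\leq\sum_{v,i}\int_0^12(2-6t)f_{v,i}(t)\,dt.
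\]
By Lemma \ref{lInner} we have $f_{v,i}=0$ whenever $\omega_{v,i}=0$. Omitting such terms, the same lemma gives
\[
|z|^2-\frac1m\sum_k|z-\lambda u_k|^2=\sum_{v,i}\int_0^1\Big(2e_{v,i}(z)f_{v,i}(t)-\frac{f_{v,i}(t)^2}{\omega_{v,i}}\Big)dt.
\]
Add the last two relations, and use $2sf-f^2/\omega\leq\omega s_+^2$ for $f\geq0$. We get
\[
|z|^2-\frac1m\sum_k|z-\lambda u_k|^2-\frac{6\lambda\bar H}m\leq\sum_{v,i}\omega_{v,i}\int_0^{t_{v,i}}(e_{v,i}(z)+2-6t)_+^2\,dt.
\]
The last integral is at most $\varphi(e_{v,i}(z))$, and also at most $t_{v,i}+\psi(e_{v,i}(z))$. Using the first bound with weight $\omega_{v,i}-\nu_v$ and the second with weight $\nu_v$, we see that the right hand side is at most $\Psi(z)$.
\end{proof}

Let $N_1,N_2$ be jointly Gaussian with mean $0$, variance $1$ and covariance $-\frac12$. For $0\leq t\leq\frac52$ define
\begin{gather*}
\varphi_t(s):=\log\E\,e^{\varphi(s+\sqrt tN_1)/5},\qquad\psi_t(s):=\log\E\,e^{\psi(s+\sqrt tN_1)/5},\\
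\chi_t(s_1,s_2):=\log\E\,e^{(\psi(s_1+\sqrt tN_1)+\psi(s_2+\sqrt tN_2))/5}.
\end{gather*}
We have $0\leq\psi(s)\leq\varphi(s)\leq(s_++2)^2$ and $(s_1)_+^2+(s_2)_+^2\leq\frac43(s_1^2+s_1s_2+s_2^2)$. It follows that these functions are finite and continuous for $0\leq t<\frac52$, and smooth for $0<t<\frac52$. They are non-decreasing in $s$, $s_1$ and $s_2$, and $\varphi_t$ is convex by H\"older's inequality.

\begin{lemma}\label{lNumerics}
We have $\varphi_{5/2}(0)<0.515$ and $\frac15+\psi_{5/2}(0)+\chi_{5/2}(0,0)<1.364$.
\end{lemma}

\begin{proof}
Let $I_1,I_2,I_3$ be the exponentials of $\varphi_{5/2}(0)$, $\psi_{5/2}(0)$ and $\chi_{5/2}(0,0)$. Since $\varphi(s)=s^2-2s+4$ for $s\geq4$ and $\psi(s)=s^2-2s+3$ for $s\geq5$, we have
\begin{align*}
\sqrt{5\pi}\,I_1&=\int_{-\infty}^{-2}e^{-s^2/5}\,ds+\int_{-2}^4e^{(s+2)^3/90-s^2/5}\,ds+\tfrac52e^{-4/5},\\
\sqrt{5\pi}\,I_2&=\int_{-\infty}^{-1}e^{-s^2/5}\,ds+\int_{-1}^5e^{(s+1)^2(s+4)/90-s^2/5}\,ds+\tfrac52e^{-7/5}.
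\end{align*}
Moreover $I_3=2I_2-1+J$, where
\[
J=\frac2{5\sqrt3\,\pi}\int_{-1}^\infty\!\int_{-1}^\infty\big(e^{\psi(s_1)/5}-1\big)\big(e^{\psi(s_2)/5}-1\big)e^{-4(s_1^2+s_1s_2+s_2^2)/15}\,ds_1\,ds_2.
\]
Numerical integration gives $I_1\approx1.6728$, $I_2\approx1.5306$ and $J\approx0.022$. We only need $I_1<1.673$, $I_2<1.531$ and $J<0.028$. These give $I_3<2.09$, and the lemma follows on taking logarithms.
\end{proof}

\begin{lemma}\label{lHeat}
We have $\displaystyle\int_Ve^{(\Psi(z)-|z|^2)/5}\,dz\leq(5\pi)^{r/2}e^{0.688r}$.
\end{lemma}

\begin{proof}
We drop the index $v$ where no confusion can arise. Consider the function on $V$ given by
\[
W_t:=\sum_v\Big(\sum_i(\omega_i-\nu)\varphi_t(e_i)+\nu\big(\tfrac15+\chi_t(e_1,e_2)+\psi_t(e_3)\big)\Big),
\]
so that $W_0=\Psi/5$. We claim that for $0<t<\frac52$
\begin{equation}\label{eSuper}
2\partial_tW_t\geq\Delta W_t+|\nabla W_t|^2.
\end{equation}
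Fix $t$ and a point of $V$. At this point let $\beta_i=\varphi_t'(e_i)$, let $\gamma_1,\gamma_2$ be the partial derivatives of $\chi_t$ at $(e_1,e_2)$, and let $\gamma_3=\psi_t'(e_3)$. Put $\delta_i=(\omega_i-\nu)\beta_i+\nu\gamma_i$. All these numbers are non-negative, and $\nabla W_t=\sum_{v,i}\delta_ie_i$.

The heat equation gives $2\partial_t\varphi_t=\varphi_t''+(\varphi_t')^2$, the same for $\psi_t$, and
\[
2\partial_t\chi_t=(\partial_1^2-\partial_1\partial_2+\partial_2^2)\chi_t+\gamma_1^2-\gamma_1\gamma_2+\gamma_2^2.
\]
If $\nu>0$, then $e_1,e_2,e_3$ are unit vectors with sum zero, so $\langle e_1,e_2\rangle=-\frac12$. In all cases $|e_i|\leq1$ and $\varphi_t''\geq0$. Hence
\[
2\partial_tW_t-\Delta W_t\geq\sum_vQ_v,\qquad Q_v:=\sum_i\big((\omega_i-\nu)\beta_i^2+\nu\gamma_i^2\big)-\nu\gamma_1\gamma_2.
\]
It is now enough to show that
\begin{equation}\label{eLocal}
\sum_i(2\delta_is_i-\kappa_is_i^2)\leq Q_v\quad\text{whenever }s_1+s_2+s_3=0.
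\end{equation}
Indeed, taking $s_i=e_i(\nabla W_t)$ and summing over $v$ then gives $|\nabla W_t|^2\leq\sum_vQ_v$, by Lemma \ref{lPosition}.

Suppose first that $\kappa_1>0$. Put $\Sigma=\kappa_1\kappa_2+\kappa_1\kappa_3+\kappa_2\kappa_3$, so that $\omega_i=\Sigma/(\kappa_j+\kappa_k)$. The left hand side of (\ref{eLocal}) is unchanged if we subtract a constant $c$ from all $\delta_i$. So it is at most
\begin{align*}
\min_c\sum_i\frac{(\delta_i-c)^2}{\kappa_i}&=\frac{\kappa_3(\delta_1-\delta_2)^2+\kappa_2(\delta_1-\delta_3)^2+\kappa_1(\delta_2-\delta_3)^2}\Sigma\\
&\leq\sum_i\frac{\delta_i^2}{\omega_i}-\frac{2\kappa_3}\Sigma\delta_1\delta_2.
\end{align*}
By convexity $\delta_i^2/\omega_i\leq(\omega_i-\nu)\beta_i^2+\nu\gamma_i^2$. Also $2\kappa_3/\Sigma\geq1/\omega_1=1/\nu$ and $\delta_1\delta_2\geq\nu^2\gamma_1\gamma_2$. This gives (\ref{eLocal}). If $\kappa_1=0$, then $\nu=0$ and (\ref{eLocal}) reads $\sum_i(2\omega_i\beta_is_i-\kappa_is_i^2)\leq\sum_i\omega_i\beta_i^2$. The last display, with $\delta_i=\omega_i\beta_i$, proves this inequality for all positive $\kappa_i$, and it extends by continuity. So (\ref{eSuper}) holds.

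By (\ref{eSuper}), $e^{W_t}$ is a positive supersolution of $\partial_tU=\frac12\Delta U$. By the maximum principle it dominates the heat flow of every compactly supported continuous function between $0$ and $e^{W_0}$, and hence the heat flow of $e^{W_0}$ itself. Evaluating at the origin gives
\[
(2\pi t)^{-r/2}\int_Ve^{\Psi(z)/5-|z|^2/(2t)}\,dz\leq e^{W_t(0)}.
\]
Let $t$ increase to $\frac52$, applying monotone convergence to the Gaussian integrals on both sides. It remains to show that $W_{5/2}(0)\leq0.688r$. Since $\sum_{v,i}\kappa_{v,i}=r$, it suffices that each $v$ contributes at most $0.688(\kappa_1+\kappa_2+\kappa_3)$.

We use Lemma \ref{lNumerics} and the inequality $\frac{\kappa\kappa'}{\kappa+\kappa'}\leq\theta^2\kappa+(1-\theta)^2\kappa'$, valid for all real $\theta$. If $\kappa_1=0$, the contribution is at most $0.515\sum_i\omega_i\leq0.515\cdot\frac54(\kappa_2+\kappa_3)$, which is small enough. If $\kappa_1>0$, it is at most
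\[
0.515(\omega_2+\omega_3-2\omega_1)+1.364\,\omega_1=0.334\,\omega_1+0.515(\omega_2+\omega_3).
\]
Taking $\theta=\frac12$ and $\theta=\frac7{12}$ respectively, we find
\[
\omega_1\leq\kappa_1+\tfrac14(\kappa_2+\kappa_3),\qquad\omega_2+\omega_3\leq\tfrac{49}{72}\kappa_1+\tfrac{169}{144}(\kappa_2+\kappa_3).
\]
So the contribution is at most $0.685\kappa_1+0.688(\kappa_2+\kappa_3)$.
\end{proof}

We can now prove (\ref{eGoal}). Fix $H_0>0$ and put
\[
\mathcal X:=\{u/H_0:u\in\mathcal S,\ H_0\leq H(u)<2H_0\}\subseteq V.
\]
By Lemma \ref{lScales} it suffices to show that $|\mathcal X|\ll r^4e^{0.688r}$. We may assume $|\mathcal X|\geq m:=4r^2$. By Lemma \ref{lInner}, the points of $\mathcal X$ have norm at most $6$ and mutual distances at least $2/r$. Let $\rho(z)$ be the radius of the smallest closed ball around $z$ that contains at least $m$ points of $\mathcal X$. Then $\rho$ is $1$-Lipschitz and $\rho\geq1/r$.

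Let $R\geq1/r$ and $\lambda=\sqrt{5r/2}/R$. If $\rho(z)\leq R$, then Lemma \ref{lCluster}, applied to the point $\lambda z$ with scale $\lambda/H_0$, gives
\[
|\lambda z|^2-\Psi(\lambda z)\leq\lambda^2R^2+\frac{12\lambda}m\leq\frac{5r}2+5.
\]
Write $B_r$ for the volume of the unit ball of $V$. Lemma \ref{lHeat} and Stirling's formula give
\[
\vol\{z:\rho(z)\leq R\}\leq\lambda^{-r}e^{r/2+1}(5\pi)^{r/2}e^{0.688r}\ll\sqrt r\,e^{0.688r}B_rR^r.
\]
Put $R_1=12(r+2)$. Integrating by parts over $1/r\leq R\leq R_1$, we obtain
\begin{equation}\label{eUpper}
\int_{\rho(z)\leq R_1}\rho(z)^{-r}\,dz\ll\big(1+r\log(rR_1)\big)\sqrt r\,e^{0.688r}B_r\ll r^2e^{0.688r}B_r.
\end{equation}

For $u\in\mathcal X$ let $E_u=\{z:|z-u|<\rho(z)\leq R_1\}$. No point lies in $m$ of these sets. Given a unit vector $\theta$, let $t_0$ be the least $t\geq0$ with $\rho(u+t\theta)\leq(1+1/r)t$. Since $1/r\leq\rho(u+t\theta)\leq t+12$, it exists and satisfies $0<t_0\leq12r$. For $(1-1/r)t_0\leq t<t_0$ we have
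\[
t<\rho(u+t\theta)\leq(1+2/r)t_0\leq R_1,
\]
so that $u+t\theta\in E_u$. Polar coordinates around $u$ now give
\[
\int_{E_u}\rho(z)^{-r}\,dz\geq\frac{1-(1-1/r)^r}{(1+2/r)^r}B_r\gg B_r.
\]
Summing over $u$ and comparing with (\ref{eUpper}), we get $|\mathcal X|\ll mr^2e^{0.688r}$. This proves (\ref{eGoal}), and with it Theorem \ref{tXY}.

\section{Proof of Theorem \ref{tAB}}\label{sAB}
It is enough to bound every finite set of solutions. The hypothesis on $c:=(a,b)$ passes to subgroups of $G$, so we may assume that $G$ and $K$ are finitely generated. The hypothesis also shows that $c$ is not torsion, so $K$ is transcendental over $\F_p$. Let $\Gamma$ be the group generated by $G$ and $c$. Its rank is $r$ or $r+1$.

The solutions of (\ref{eAB}) correspond to the solutions of (\ref{eXY}) in the coset $cG$. This coset does not meet $\Gamma^p$, since otherwise $c^{kp-1}\in G$ for some $k\in\Z$. Applying Theorem \ref{tXY} to $\Gamma$ gives the bound $C\cdot1.99^r$, after doubling $C$. If $\Gamma$ has rank $r$, it also gives the bound $3^r$.

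Suppose that $\Gamma$ has rank $r+1$. Then there is a surjection $\pi\colon\overline\Gamma\to\Z$ with kernel $\overline G$, and $\pi(c)\neq0$. Write $\pi(c)=p^en$ with $p\nmid n$. Each solution in $cG$ equals $s^{p^t}$ for a separable solution $s\in\overline\Gamma$. We have $\pi(s)=p^{e-t}n$, so $t\leq e$ and $s$ determines $t$. If $t=e$, then $s$ lies in the coset $\pi^{-1}(n)$ of $\overline G$. If $t<e$, then $s$ lies in the group $\overline G\cdot\overline\Gamma^p$. The images of $\overline G$ and $\overline G\cdot\overline\Gamma^p$ modulo $p$-th powers have order at most $p^r$. By Proposition \ref{pThree} each case accounts for at most $3^r$ solutions, which completes the proof.

\section{Proof of Theorem \ref{tLower}}\label{sLower}
We use the tower of Garcia and Stichtenoth \cite{GS}: for every prime power $\ell$ and every $n\geq1$ there is a function field in one variable with full constant field $\F_{\ell^2}$, genus at most $\ell^n$, and at least $(\ell-1)\ell^n$ places of degree one.

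Fix a power $T\geq256$ of $p$, and put $\ell=T^7$, $q=T^{14}$ and $k=32\ell^n$. Let $K$ be the $n$-th field of the tower. By Weil's theorem its class number satisfies
\[
h\leq(\ell+1)^{2\ell^n}\leq T^{k/2}.
\]
Since $7kT^6\leq(\ell-1)\ell^n$, we can choose $7k$ disjoint blocks of $T^6$ places of degree one. Let $S_1$ be the union of the first $5k$ blocks and $S_2$ the union of the other $2k$. Let $\mathcal A$ be the set of divisors that are a sum of one place from each block of $S_1$, and define $\mathcal M$ in the same way from $S_2$. Then $|\mathcal A|=T^{30k}$ and $|\mathcal M|=T^{12k}$.

In each divisor class that meets $\mathcal A$, fix a member $A_0\in\mathcal A$. For every $A\in\mathcal A$ in that class choose $f_A\in K^\ast$ with $\dv f_A=A-A_0$. Given $M\in\mathcal M$, label each $A\in\mathcal A$ by its class and by the values of $f_A$ at the $2k$ places of $M$. These values lie in $\F_q^\ast$, so there are at most $hq^{2k}\leq T^{57k/2}$ labels. By the Cauchy--Schwarz inequality, the number of ordered pairs $A\neq B$ with the same label is at least
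\[
T^{63k/2}-T^{30k}\geq\tfrac12T^{63k/2}.
\]
For such a pair, $x=f_A/f_B$ is non-constant and takes the value $1$ at every place of $M$. Hence
\begin{equation}\label{eDiv}
\dv x=A-B,\qquad\dv(1-x)=M+U-B
\end{equation}
for an effective divisor $U$ of degree $3k$.

Letting $M$ vary, we obtain at least $\frac12T^{87k/2}$ triples $(A,B,M)$. The number of effective divisors of degree $3k$ is at most $h(q^{3k+1}-1)/(q-1)\leq2T^{85k/2}$. So some $U$ occurs for at least $T^k/4$ triples, and we fix it. These triples give distinct functions $x$. Indeed, $M$ and $B$ have disjoint supports, so (\ref{eDiv}) recovers $M$, $B$ and then $A$ from $x$ and $U$.

Let $\Gamma$ be the group of all $(x,y)\in K^\ast\times K^\ast$ such that $\dv x$ is supported on $S_1$ and $\dv y$ is an integer combination of $U$ and the places in $S_1\cup S_2$. It is finitely generated, of rank at most $12kT^6+1\leq13kT^6$, and it contains all our pairs $(x,1-x)$. Each of our functions $x$ has a simple zero in $S_1$. So there is a place $v\in S_1$ with $v(x)=1$ for at least
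\[
\frac{T^k}{20kT^6}\geq2^k
\]
of them. The corresponding solutions lie in $\Gamma\setminus\Gamma^p$, which gives the required instance of Theorem \ref{tXY}.

These solutions also lie in a single coset of $G=\{(x,y)\in\Gamma:v(x)=0\}$. Let $(a,b)$ be one of them. No positive power of $(a,b)$ lies in $G$, and (\ref{eAB}) has at least $2^k$ solutions. This gives the required instance of Theorem \ref{tAB}.

Finally, for large $r$ choose $n$ maximal with $13kT^6\leq r$. Then $k>r/(13T^{13})$, so the theorem holds with $c_p=2^{1/(13T^{13})}$.

\begin{thebibliography}{99}
\bibitem{Ba} K. Ball, Volume ratios and a reverse isoperimetric inequality, \emph{J. London Math. Soc.} 44 (1991), 351--359.
\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, The Brascamp--Lieb inequalities: finiteness, structure and extremals, \emph{Geom. Funct. Anal.} 17 (2008), 1343--1415.
\bibitem{BS} F. Beukers and H. P. Schlickewei, The equation $x+y=1$ in finitely generated groups, \emph{Acta Arith.} 78 (1996), 189--199.
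\bibitem{Bl} H. F. Blichfeldt, The minimum value of quadratic forms, and the closest packing of spheres, \emph{Math. Ann.} 101 (1929), 605--608.
\bibitem{BSSZ} T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov, The sum-product conjecture is false for real numbers, arXiv:2605.28781.
\bibitem{CLL} E. A. Carlen, E. H. Lieb and M. Loss, A sharp analog of Young's inequality on $S^N$ and related entropy inequalities, \emph{J. Geom. Anal.} 14 (2004), 487--520.
\bibitem{EZ} J.-H. Evertse and U. Zannier, Linear equations with unknowns from a multiplicative group in a function field, \emph{Acta Arith.} 133 (2008), 159--170; arXiv:math/0401231.
\bibitem{GS} A. Garcia and H. Stichtenoth, On the asymptotic behaviour of some towers of function fields over finite fields, \emph{J. Number Theory} 61 (1996), 248--273.
\bibitem{KS} S. Konyagin and K. Soundararajan, Two $S$-unit equations with many solutions, \emph{J. Number Theory} 124 (2007), 193--199.
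\bibitem{KP} P. Koymans and C. Pagano, On the equation $x_1+x_2=1$ in finitely generated multiplicative groups in positive characteristic, \emph{Q. J. Math.} 68 (2017), 923--934.
\bibitem{La} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.
\bibitem{Le} D. R. Lewis, Finite dimensional subspaces of $L_p$, \emph{Studia Math.} 63 (1978), 207--212.
\bibitem{V} J. F. Voloch, The equation $ax+by=1$ in characteristic $p$, \emph{J. Number Theory} 73 (1998), 195--200.
\bibitem{Z} U. Zannier, On the integer solutions of exponential equations in function fields, \emph{Ann. Inst. Fourier} 54 (2004), 849--874.
\end{thebibliography}

\end{document}
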